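\documentclass{article}
\usepackage{amsmath}
\newcommand{\qslash}{\mbox{$\not \!q$}}
\newcommand{\Pslash}{\mbox{$\not \!\!P$}}
\newcommand{\eslash}{\mbox{$\not \!\varepsilon$}}
\title{Weak radiative hyperon decays and direct tests of Hara's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask whether a violation of Hara's theorem can be measured directly instead of being inferred from the signs of asymmetries. A local VMD model shows that these signs cannot decide the issue, even when weak meson-nucleon couplings are taken into account. We then derive two relations that need no model of the decay. A sum rule expresses the theorem-violating coupling $g_1(0)$ in the symmetry limit through couplings that make the $p$ and $\Sigma^+$ spins precess. The absence of such precession puts it about seven orders of magnitude below the value needed to explain the $\Sigma^+\to p\gamma$ asymmetry. At physical masses, a sharp inequality bounds $g_1$ by the $\Sigma^+\to pe^+e^-$ rate and limits its share of the radiative amplitude to $5\%$. Finally, the assumption that there are no massless hadrons can be replaced by the measured limit on the photon mass.
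\end{abstract}

\section{INTRODUCTION}

The decay $\Sigma^+\to p\gamma$ violates parity strongly. BESIII finds \cite{BESpg}
\begin{equation}
\label{data}
\alpha_\gamma=-0.652\pm0.056\pm0.020,\qquad
B_\gamma=(0.996\pm0.021\pm0.018)\times10^{-3}
\end{equation}
for its asymmetry and branching ratio. By Hara's theorem \cite{Hara}, its parity-violating amplitude is zero in the SU(3) limit. Thus either the symmetry is badly broken in this amplitude, or the theorem fails.

The second option is realized in the quark model of ref.~\cite{KR} and in the vector-meson dominance (VMD) approach of ref.~\cite{Zen89}; see ref.~\cite{LZ} for a review. It requires a pole at $q^2=0$ in the electromagnetic current. Local field theory without massless hadrons forbids such a pole, and it has been rejected on theoretical grounds \cite{AD}. It has also been defended as a possible sign of nonlocality, on which experiment should decide \cite{Zen99}.

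The tests proposed so far rest on the asymmetries of weak radiative hyperon decays (WRHD's). \.Zenczykowski \cite{Zen98} considered their signs in $\Sigma^+\to p\gamma$, $\Lambda\to n\gamma$, $\Xi^0\to\Lambda\gamma$ and $\Xi^0\to\Sigma^0\gamma$. He found that a VMD model obeying the theorem can give the pattern $(-,+,+,-)$, but with weak meson-nucleon couplings too small by a factor $10^{-4}$. He concluded that a positive $\Xi^0\to\Lambda\gamma$ asymmetry would prove the theorem wrong. In ref.~\cite{Zen99} he argued that the theorem, VMD and the standard meson-nucleon couplings \cite{DDH} cannot all be right.

The measured sign is negative \cite{NA48}, and recent descriptions assume the theorem and break SU(3) \cite{Zen06,Chen}. However, ref.~\cite{Zen20} showed that a negative sign is not conclusive, and proposed $\Lambda\to n\gamma$ as the deciding case. That asymmetry, $-0.16\pm0.10\pm0.05$ \cite{BESng}, is compatible with either sign. A recent review \cite{Shi} names $\Xi^-\to\Sigma^-\gamma$ as the next critical test.

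None of these tests gives a value for the coupling in question, and we know of no experimental limit on it. Here we show why real photons cannot supply one, and obtain such limits from other data.

\section{HARA'S THEOREM}

For a transition $i\to f$ put $q=p_i-p_f$, $P=p_i+p_f$, $s=q^2$, and
\[
\Delta=m_i-m_f,\quad M=m_i+m_f,\quad Q_+=M^2-s,\quad Q_-=\Delta^2-s .
\]
Lorentz covariance and current conservation give
\begin{equation}
\label{current}
\langle f|J^\mu|i\rangle=\bar u_f\Big[\Big(\gamma^\mu-\frac{q^\mu\qslash}{s}\Big)(f_1+g_1\gamma_5)
+i\sigma^{\mu\nu}q_\nu(f_2+g_2\gamma_5)\Big]u_i .
\end{equation}
The form factors depend on $s$. In the U-spin limit, CP invariance forces $g_2=0$ for $\Sigma^+\to p$. The theorem follows if one also assumes that there is no pole, so that $g_1(0)=0$. We drop this assumption and treat $g_1(0)$ as an unknown. Throughout, $g_1$ is taken to be smooth near $s=0$.

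The Dirac equation gives
\[
\bar u_f i\sigma^{\mu\nu}q_\nu\gamma_5u_i=\bar u_f(P^\mu+\Delta\gamma^\mu)\gamma_5u_i,
\]
\[
\bar u_f\Pslash\gamma_5u_i=-\Delta\,\bar u_f\gamma_5u_i,\qquad
\bar u_f\qslash\gamma_5u_i=-M\,\bar u_f\gamma_5u_i .
\]
A photon with $s>0$ has two transverse polarizations $\varepsilon$, orthogonal to $P$ and $q$, and the longitudinal polarization $\sqrt{s/(Q_+Q_-)}\,(P-M\Delta\,q/s)$. The corresponding parity-violating amplitudes are
\[
(g_1+\Delta g_2)\,\bar u_f\eslash\gamma_5u_i,\qquad
\sqrt{\frac{Q_+}{sQ_-}}\,(\Delta g_1+sg_2)\,\bar u_f\gamma_5u_i .
\]
The squares of the two bilinears, summed over spins, equal $2Q_+$ and $2Q_-$. The parity-conserving part follows from $m_i\to-m_i$, and the two parts do not interfere in the rate. The sum over all spins and polarizations is therefore
\begin{align}
\label{W}
W(s)={}&2Q_+\Big[2|g_1+\Delta g_2|^2+\frac{|\Delta g_1+sg_2|^2}{s}\Big]\nonumber\\
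&+2Q_-\Big[2|f_1-Mf_2|^2+\frac{|Mf_1-sf_2|^2}{s}\Big].
\end{align}
For a real photon only the transverse terms are present. They sum to $4M^2\Delta^2N^2$, where
\begin{equation}
\label{ab}
a=f_2(0)-\frac{f_1(0)}{M},\qquad b=g_2(0)+\frac{g_1(0)}{\Delta},\qquad N^2=|a|^2+|b|^2 .
\end{equation}
The width is $\Gamma_\gamma=4\alpha k^3N^2$, with $k=M\Delta/2m_i$ and $\alpha=e^2/4\pi$. The asymmetry obeys $|\alpha_\gamma|=2|{\rm Re}\,ab^*|/N^2$.

For $\Sigma^+\to p$ we have $\Delta=251.1$ MeV and $1/\tau_\Sigma=8.2\times10^{-6}$ eV \cite{PDG}. Eq.~(\ref{data}) then gives $\Delta N=3.95\times10^{-8}$ and
\begin{equation}
\label{need}
\frac{|b|}{N}\ge\Big[\frac{1-\sqrt{1-\alpha_\gamma^2}}{2}\Big]^{1/2}\simeq0.35,
\qquad \Delta|b|\ge1.4\times10^{-8}.
\end{equation}
This is the size that $g_1(0)$ must have if it is to explain the asymmetry.

\section{VMD AND THE PATTERN OF ASYMMETRIES}

By Eq.~(\ref{ab}), real photons see only one combination of $g_1$ and $g_2$. In ref.~\cite{Zen98} the two are told apart by an appeal to meson-nucleon couplings. We now show that this works only for the particular couplings chosen there.

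We use the gauge-invariant form of VMD due to Kroll, Lee and Zumino \cite{KLZ}. One neutral meson suffices for the argument. Put $X_\mu=V_\mu-(e/g_V)A_\mu$ and take
\begin{align}
\label{L}
{\cal L}={}&{\cal L}_{\rm strong}(\psi,V)-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac14V_{\mu\nu}V^{\mu\nu}+\tfrac12m_V^2X_\mu X^\mu\nonumber\\
&+h_{kl}\,\bar\psi_k\gamma^\mu\gamma_5\psi_l\,X_\mu
-\tfrac12t_{kl}\,\bar\psi_k\sigma^{\mu\nu}\gamma_5\psi_l\,V_{\mu\nu}.
\end{align}
The matrices $h$ and $t$ are real and connect baryons of equal charge. The first is symmetric and the second antisymmetric. The field $V$ couples to the baryon charges and transforms together with $(e/g_V)A$, so that $X$ is invariant. The Lagrangian is local, gauge invariant and CP invariant.

It is a VMD model in the strict sense. Indeed, with $j^\mu=h_{kl}\bar\psi_k\gamma^\mu\gamma_5\psi_l$, the substitution $V\to V-j/m_V^2$ leaves the photon coupled only through the meson mass term.

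For a transverse photon field the meson equation of motion gives
\[
V=\frac{e}{g_V}\frac{m_V^2}{m_V^2-s}A,\qquad X=\frac{e}{g_V}\frac{s}{m_V^2-s}A .
\]
Hence
\begin{equation}
\label{vmd}
g_1(s)=\frac{h_{fi}}{g_V}\frac{s}{m_V^2-s},\qquad
g_2(s)=\frac{t_{fi}}{g_V}\frac{m_V^2}{m_V^2-s}.
\end{equation}
As is familiar from work on nuclear parity violation \cite{HLR}, $h$ produces an anapole term, which does not affect real photons.

Take for $h$ the couplings of ref.~\cite{DDH}, and set $t_{kl}=(m_l-m_k)h_{kl}/\mu^2$ with a fixed mass $\mu$. Then $b=\Delta h_{fi}/(g_V\mu^2)$, whereas the theorem-violating model has $b=h_{fi}/(g_V\Delta)$. The ratio $\Delta^2/\mu^2$ is positive and vanishes in the SU(3) limit. So the pattern $(-,+,+,-)$ is kept and Hara's theorem holds, just as in ref.~\cite{Zen98}. However, the meson-nucleon couplings $h_{NN}$ now carry no mass factor.

Other choices of $t$ that vanish with the mass differences give any other pattern with the same $h$. Consequently, no pattern of signs can establish a violation of the theorem. The three statements opposed in ref.~\cite{Zen99} are also compatible.

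\section{THE SYMMETRY LIMIT AND $\Delta S=0$ COUPLINGS}

The idea of turning to $\Delta S=0$ processes \cite{Zen98} becomes effective when it is applied to the photon itself.

\subsection{Sum rule}

Let $G_{kl}$ be the matrix of the values $g_1(0)$ for the doublet $(p,\Sigma^+)$ in the limit $m_s=m_d$. Hara's theorem is the statement $G_{p\Sigma}=0$. We work with two generations. The mixing factors of the third are of order $10^{-3}$ and could affect our conclusion only through a tuned cancellation.

For $m_s=m_d$ one may use the standard device of rotating to
\[
d'=d\cos\theta+s\sin\theta,\qquad s'=-d\sin\theta+s\cos\theta,
\]
where $\theta$ is the Cabibbo angle. The mass terms and the gluon, photon and $Z$ couplings are unchanged. The $W$ now connects $u$ only with $d'$, and $c$ only with $s'$. The number $N_{s'}+N_c$ is therefore conserved, and it commutes with $J^\mu$.

The states $p\cos\theta+\Sigma^+\sin\theta$ and $-p\sin\theta+\Sigma^+\cos\theta$ carry the values $0$ and $1$ of this number. So $G$ is diagonal in this basis, with entries $G_1$ and $G_2$. Rotating back, we find
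\[
G_{p\Sigma}=(G_1-G_2)\sin\theta\cos\theta,\qquad G_{pp}-G_{\Sigma\Sigma}=(G_1-G_2)\cos2\theta ,
\]
and therefore
\begin{equation}
\label{rule}
G_{p\Sigma}=\tfrac12\tan2\theta\,(G_{pp}-G_{\Sigma\Sigma}).
\end{equation}
Neither VMD nor locality of the baryon current has been used. Thus \emph{Hara's theorem cannot fail unless the proton or the $\Sigma^+$ has a diagonal coupling of the same kind.}

\subsection{Spin precession}

Denote the physical diagonal values of $g_1(0)$ by $g_p$ and $g_\Sigma$. Let the baryon interact with a static external current ${\bf j}$. The $q^\mu$ term of Eq.~(\ref{current}) drops out because this current is conserved. In the baryon rest frame what remains is, up to a sign,
\begin{equation}
\label{H}
H=e\,g\,\boldsymbol\sigma\cdot{\bf A},\qquad
{\bf A}({\bf x})=\int\frac{{\bf j}({\bf x}')\,d^3x'}{4\pi|{\bf x}-{\bf x}'|}.
\end{equation}
The field ${\bf A}$ is fixed by the sources and does not depend on the gauge. The spin precesses about it with frequency $\omega=2e|g||{\bf A}|$.

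Large ambient potentials have been used to limit the photon mass \cite{Lakes}, and the Earth has served as a source of exotic spin forces \cite{CH}. The geomagnetic dipole gives an eastward potential of about $190\cos\lambda$ T\,m at magnetic latitude $\lambda$. Its circulation is the enclosed magnetic flux, so other sources cannot cancel it all around a circle of latitude. We use $100$ T\,m, which corresponds to $e|{\bf A}|=3\times10^{10}$ eV.

Proton magnetometers operate all over the globe at frequencies below 3 kHz. The ordinary Larmor term is also below 3 kHz. The term (\ref{H}) is then at most 6 kHz, or $2.5\times10^{-11}$ eV, which gives
\begin{equation}
\label{gp}
|g_p|<10^{-21}.
\end{equation}

For the $\Sigma^+$ we use the spin correlations in $J/\psi\to\Sigma^+\bar\Sigma^-$ \cite{BESpol}. Their observed strength is the product of the $p\pi^0$ and $\bar p\pi^0$ decay asymmetries. It lies within about $3\%$ of the largest value possible, which leaves little room for depolarization.

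Averaging over the decay time reduces the spin components normal to the precession axis by the factor $(1+\omega^2\tau_\Sigma^2)^{-1/2}$. The two decay times are independent, so the precession of the antihyperon cannot undo this loss. A boost does not change the part of ${\bf A}$ normal to the velocity. This part exceeds 50 T\,m for flight directions more than $30^\circ$ from the east-west line, that is for $87\%$ of the solid angle. With $|g_\Sigma|=10^{-15}$ these hyperons would have $\omega\tau_\Sigma>3.6$, and the factor would be below $0.27$. Hence
\begin{equation}
\label{gS}
|g_\Sigma|<10^{-15}.
\end{equation}

This is a conservative estimate and not a fit to the data. It assumes that other sources do not happen to cancel the terrestrial potential at the site of the experiment. One can avoid this assumption by using the 1 T solenoid of the detector. By Stokes' theorem, the mean azimuthal potential at radius $\varrho$ is $B\varrho/2$, whatever other sources are present. The mean flight path is 2 cm, so typically $B\varrho/2\approx5\times10^{-3}$ T\,m, and this component is normal to the velocity. The same argument then gives a limit of about $10^{-11}$.

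\subsection{Bound on the violation of the theorem}

Let $\bar G$ be the larger of $|G_{pp}|$ and $|G_{\Sigma\Sigma}|$. Suppose that U-spin breaking shifts neither coupling by more than $r\bar G$, with some $r<1$. A condition of this kind is implicit in any appeal to the symmetry limit, and the magnetic moments suggest $r\approx0.2$.

Then $(1-r)\bar G\le\max(|g_p|,|g_\Sigma|)$, while Eq.~(\ref{rule}) gives $|G_{p\Sigma}|\le\bar G\tan2\theta$. With $\tan2\theta=0.49$ we obtain
\begin{equation}
\label{Gbound}
|G_{p\Sigma}|<\frac{5\times10^{-16}}{1-r}.
\end{equation}
Even for $r=1/2$ this is seven orders of magnitude below Eq.~(\ref{need}). With the solenoid alone it is three orders below. A coupling large enough to explain the asymmetry would split the spin states of the proton or the $\Sigma^+$ by more than 1 keV at the Earth's surface.

\section{PHYSICAL MASSES AND DALITZ PAIRS}

\subsection{Inequality}

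We now use no flavour symmetry. Analyses of $\Sigma^+\to p\ell^+\ell^-$, such as ref.~\cite{HTV}, impose $g_1\propto s$ from the start. Without this condition, the longitudinal term of Eq.~(\ref{W}) grows like $1/s$.

Put $x=g_1+\Delta g_2$ and $y=\Delta g_1+sg_2$, so that $\Delta y-sx=Q_-g_1$. The Cauchy-Schwarz inequality gives
\[
Q_-^2|g_1|^2\le\Big(\Delta^2s+\frac{s^2}{2}\Big)\Big(2|x|^2+\frac{|y|^2}{s}\Big).
\]
The second line of Eq.~(\ref{W}) is nonnegative, and so
\begin{equation}
\label{Wmin}
W(s)\ge\frac{4Q_+Q_-^2}{s\,(2\Delta^2+s)}\,|g_1(s)|^2 .
\end{equation}

For one-photon exchange the pair spectrum is \cite{KW}
\[
\frac1{\Gamma_\gamma}\frac{d\Gamma_{ee}}{ds}
=\frac{\alpha\,\rho(s)}{3\pi s}\,\frac{\sqrt{Q_+Q_-}}{M\Delta}\,\frac{W(s)}{4M^2\Delta^2N^2},
\qquad
\rho=\sqrt{1-\frac{4m_e^2}{s}}\Big(1+\frac{2m_e^2}{s}\Big).
\]
Define $\xi(s)=g_1(s)/(\Delta N)$, so that $\xi(0)$ is the contribution of the pole to $b/N$. Inserting Eq.~(\ref{Wmin}) we find
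\begin{equation}
\label{ineq}
\frac1{\Gamma_\gamma}\frac{d\Gamma_{ee}}{ds}\ge\frac{\alpha}{6\pi}\,\frac{\Delta^2}{s^2}\,\rho\,\kappa\,|\xi(s)|^2,
\qquad
\kappa=\frac{(1-s/M^2)^{3/2}(1-s/\Delta^2)^{5/2}}{1+s/2\Delta^2}.
\end{equation}
\emph{This holds for arbitrary complex functions $f_1$, $f_2$ and $g_2$.} It is the best possible bound for a given $g_1$, since equality is reached for $f_1=f_2=0$ and $g_2=-3\Delta g_1/(2\Delta^2+s)$.

To pass to $s=0$ we need only the window $4m_e^2\le s\le s_1=(10\ {\rm MeV})^2$, in which $\kappa>0.995$. Let $\|\phi\|^2=\int\rho\,|\phi|^2ds/s^2$ over this window. The substitution $z=4m_e^2/s$ shows that $\rho^2=1-\tfrac34z^2-\tfrac14z^3\le1$ and that
\[
\int_{4m_e^2}^\infty\frac{\rho\,ds}{s^2}=\frac1{4m_e^2}\int_0^1\sqrt{1-z}\,\Big(1+\frac z2\Big)dz=\frac1{5m_e^2}.
\]
Therefore
\[
\|1\|^2\ge\frac1{5m_e^2}-\frac1{s_1}>0.755\ {\rm MeV}^{-2},\qquad \|s\|^2\le s_1 .
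\]
Assume $|\xi(s)-\xi(0)|\le s/\Lambda^2$ for $0\le s\le s_1$. The triangle inequality gives $|\xi(0)|\,\|1\|\le\|\xi\|+\|s\|/\Lambda^2$. Since $\alpha\Delta^2/6\pi=24.4$ MeV$^2$, integration of Eq.~(\ref{ineq}) leads to
\begin{equation}
\label{final}
|\xi(0)|\le\sqrt{\frac{B_{ee}}{18.3\,B_\gamma}}+\frac{12\ {\rm MeV}^2}{\Lambda^2},
\end{equation}
where $B_{ee}$ is the $\Sigma^+\to pe^+e^-$ branching ratio. In VMD the scale $\Lambda$ is set by $m_\rho$. We require only $\Lambda\ge100$ MeV, so that the last term is at most $0.0012$.

\subsection{Comparison with experiment}

If the pole supplied the whole of $b$, Eqs.~(\ref{need}) and (\ref{final}) would give $B_{ee}>2\times10^{-3}$. Pairs would then be more frequent than real photons. For the theorem-violating VMD fit quoted in ref.~\cite{Zen98}, with $B_\gamma=1.4\times10^{-3}$ and $\alpha_\gamma=-0.95$, the same equations give $B_{ee}>8\times10^{-3}$.

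BESIII has recently measured \cite{BESee}
\[
B_{ee}=(2.07^{+0.74}_{-0.61}\pm0.10)\times10^{-5}.
\]
We move both branching ratios by two standard deviations, to $B_{ee}<3.6\times10^{-5}$ and $B_\gamma>0.94\times10^{-3}$. We also attribute all pairs to the pole, without subtracting ordinary conversion. The result is
\begin{equation}
\label{xi}
|\xi(0)|<0.047 .
\end{equation}
The pole thus contributes less than $2|\xi(0)|<0.1$ to $\alpha_\gamma$, and $|g_2(0)|>0.3\,N$.

We have taken the published rate at face value. If pairs in our window are detected with $\epsilon$ times the assumed mean efficiency, the square root in Eq.~(\ref{final}) is multiplied by $\epsilon^{-1/2}$. To reach $0.35$ one would need $\epsilon<0.02$.

There is an independent check. A bubble-chamber experiment \cite{Ang} saw three pairs, of very low mass, and found $\Gamma(pe^+e^-)/\Gamma(p\pi^0)=(1.5\pm0.9)\times10^{-5}$. The $95\%$ Poisson limit of $7.75$ events corresponds to $B_{ee}<2.0\times10^{-5}$, and so to $|\xi(0)|<0.036$.

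\subsection{Comparison of the two tests}

The two tests have different assumptions and complement each other. Eq.~(\ref{xi}) needs no symmetry, but it concerns a pole at $s=0$. Away from the symmetry limit a nonlocal model could instead have
\[
g_1=-\frac{c\,s}{\Delta^2-s},\qquad g_2=\frac{c\,\Delta}{\Delta^2-s}.
\]
Then $x=c$ and $y=0$. This coupling is purely transverse and escapes Eq.~(\ref{xi}). For $\Delta\to0$, however, it gives $G_{p\Sigma}=c$, and so it falls under Eq.~(\ref{Gbound}). That bound applies however the coupling is continued to unequal masses.

\section{MASSLESS STATES}

So far the origin of the pole was left open. Suppose now that it is due to the exchange of massless states $\phi_n$ of positive norm, as in the example of ref.~\cite{Zen99}. The residue in Eq.~(\ref{current}) is proportional to $q^\mu$, so we may write $\langle0|J^\mu|\phi_n\rangle=iF_nq^\mu$.

The same states put a pole into the vacuum polarization. By the familiar mechanism \cite{Schw}, the photon then acquires a mass, given to lowest order by $m_\gamma^2=e^2\sum_n|F_n|^2$. One combination of the $\phi_n$ becomes its longitudinal mode.

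Let ${\cal M}_n$ be the amplitude of $\Sigma^+\to p\phi_n$. Factorization of the residue gives, up to a phase,
\[
\bar u_f\qslash(f_1+g_1\gamma_5)u_i=\sum_nF_n{\cal M}_n .
\]
We square, sum over spins and use the Cauchy-Schwarz inequality:
\[
2M^2\Delta^2\big(|f_1(0)|^2+|g_1(0)|^2\big)\le\frac{m_\gamma^2}{e^2}\sum_{n,\,\rm spins}|{\cal M}_n|^2 .
\]
The corresponding sum for $\Sigma^+\to p\gamma$ is $4e^2M^2\Delta^2N^2$, and the phase space is the same. Hence
\[
\frac{\Gamma(\Sigma^+\to p\phi)}{\Gamma_\gamma}\ge\frac{\Delta^2|\xi(0)|^2}{2m_\gamma^2}.
\]
This is the enhancement known for light vectors coupled to nonconserved currents \cite{DLP}. The partial width cannot exceed the total width, and therefore
\begin{equation}
\label{mass}
|\xi(0)|\le\frac{m_\gamma}{\Delta}\sqrt{\frac2{B_\gamma}}<2\times10^{-21}.
\end{equation}
Here we used the laboratory limit $m_\gamma<10^{-14}$ eV \cite{WFH}. \emph{If the photon is massless, $g_1(0)=0$ whether or not massless hadrons exist.}

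\section{CONCLUSIONS}

The signs of WRHD asymmetries test models of the decays, but they do not test Hara's theorem. The Lagrangian (\ref{L}) obeys the theorem for any pattern of signs and keeps the weak meson-nucleon couplings at their standard size.

The theorem-violating coupling itself can be measured through the sum rule (\ref{rule}) and the inequality (\ref{ineq}). The resulting limits are collected in Table~1, together with Eq.~(\ref{mass}). The first two do not assume that the baryon current is local, so they apply to the very possibility left open in refs.~\cite{Zen98,Zen99,Zen20}. They use published results without reanalysis. A fit of the $\Sigma^+$ spin correlations as a function of decay time, or of the pair spectrum below 10 MeV, would sharpen them.

\begin{table}[hbt]
\caption{Limits on the coupling that violates Hara's theorem. A value of at least $1.4\times10^{-8}$ is needed to explain the $\Sigma^+\to p\gamma$ asymmetry.}
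\begin{center}
\begin{footnotesize}
\begin{tabular}{llll}
\hline
data & quantity & upper limit & main assumption\\
\hline
spin precession (Earth) & $|G_{p\Sigma}|$ & $5\times10^{-16}/(1-r)$ & U-spin breaking $r<1$\\
spin precession (solenoid) & $|G_{p\Sigma}|$ & $5\times10^{-12}/(1-r)$ & U-spin breaking $r<1$\\
$\Sigma^+\to pe^+e^-$ & $|g_1(0)|$ & $2\times10^{-9}$ & $g_1$ smooth below 10 MeV\\
photon mass & $|g_1(0)|$ & $10^{-28}$ & pole from particle exchange\\
\hline
\end{tabular}
\end{footnotesize}
\end{center}
\end{table}

Each test excludes a violation of the theorem as the source of the $\Sigma^+\to p\gamma$ asymmetry. The asymmetry must come from $g_2$, and hence from U-spin breaking. Why this breaking is so large is a dynamical question that the present work does not answer.

\begin{thebibliography}{99}
\bibitem{BESpg} BESIII Collaboration, Phys. Rev. Lett. 130 (2023) 211901.
\bibitem{Hara} Y. Hara, Phys. Rev. Lett. 12 (1964) 378.
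\bibitem{KR} A.N. Kamal and Riazuddin, Phys. Rev. D28 (1983) 2317.
\bibitem{Zen89} P. \.Zenczykowski, Phys. Rev. D40 (1989) 2290.
\bibitem{LZ} J. Lach and P. \.Zenczykowski, Int. J. Mod. Phys. A10 (1995) 3817.
\bibitem{AD} Ya. Azimov, hep-ph/9611315; V. Dmitra\v{s}inovi\'c, Phys. Rev. D60 (1999) 018902.
\bibitem{Zen99} P. \.Zenczykowski, hep-ph/9909340.
\bibitem{Zen98} P. \.Zenczykowski, \emph{Weak radiative hyperon decays and vector meson dominance}, hep-ph/9810337; see also hep-ph/9803402.
\bibitem{DDH} B. Desplanques, J.F. Donoghue and B.R. Holstein, Ann. Phys. 124 (1980) 449.
\bibitem{NA48} NA48/1 Collaboration, arXiv:1009.3844.
\bibitem{Zen06} P. \.Zenczykowski, Phys. Rev. D73 (2006) 076005.
\bibitem{Chen} K. Chen, L. Qiu, J. Sun, Z.-P. Xing and R. Zhu, arXiv:2608.03248.
\bibitem{Zen20} P. \.Zenczykowski, arXiv:2009.12552.
\bibitem{BESng} BESIII Collaboration, Phys. Rev. Lett. 129 (2022) 212002.
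\bibitem{Shi} R.-X. Shi et al., Chin. Phys. Lett. 42 (2025) 032401.
\bibitem{PDG} S. Navas et al. (Particle Data Group), Phys. Rev. D110 (2024) 030001.
\bibitem{KLZ} N.M. Kroll, T.D. Lee and B. Zumino, Phys. Rev. 157 (1967) 1376.
\bibitem{HLR} W.C. Haxton, C.-P. Liu and M.J. Ramsey-Musolf, nucl-th/0109014.
\bibitem{Lakes} R. Lakes, Phys. Rev. Lett. 80 (1998) 1826.
\bibitem{CH} N.B. Clayburn and L.R. Hunter, arXiv:2306.05327.
\bibitem{BESpol} BESIII Collaboration, arXiv:2004.07701; arXiv:2503.17165.
\bibitem{HTV} X.-G. He, J. Tandean and G. Valencia, Phys. Rev. D72 (2005) 074003.
\bibitem{KW} N.M. Kroll and W. Wada, Phys. Rev. 98 (1955) 1355.
\bibitem{BESee} BESIII Collaboration, arXiv:2611.36215.
\bibitem{Ang} G. Ang et al., Z. Phys. 228 (1969) 151; see also the discussion in ref.~\cite{HTV}.
\bibitem{Schw} J. Schwinger, Phys. Rev. 125 (1962) 397.
\bibitem{DLP} J.A. Dror, R. Lasenby and M. Pospelov, arXiv:1707.01503.
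\bibitem{WFH} E.R. Williams, J.E. Faller and H.A. Hill, Phys. Rev. Lett. 26 (1971) 721.
\end{thebibliography}
\end{document}
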